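\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\jcb}{\mathrm{jcb}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\boldsymbol{\omega}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The rate of failure of the trilinear\\ operator space Grothendieck theorem}
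\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bri\"et and Palazuelos showed that the symmetrized completely bounded norm of a
trilinear form on $\ell_\infty^n$ can exceed its jointly completely bounded norm
by a factor of order $n^{1/8}$. We raise this factor to
$n^{3/8}/(\log n)^{7/4}$. If the first algebra is $\ell_\infty^n$ and the other
two are unrestricted, we show that the largest possible factor is of order
exactly $\sqrt n$, and that commutative algebras attain it. The first result
comes from estimating the entries of high powers of the lifted form, together
with a truncation lemma for matrix-valued expansions in incoherent frames.
\end{abstract}

\section{Introduction}

Let $\A_1,\A_2$ be $C^*$-algebras. When they are commutative, Grothendieck's
theorem (GT)~\cite{Gr53} says that each bounded bilinear form on
$\A_1\times\A_2$ factors through a Hilbert space, at the cost of a universal
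constant. The theorem has a counterpart for operator spaces, which is true for
bilinear forms and false for trilinear ones. This paper is about the size of
that failure. Background can be found in Pisier's survey~\cite{Pi12}.

\subsection{The operator space GT}

A $k$-linear form $\Phi:\A_1\times\dots\times\A_k\to\C$ on $C^*$-algebras has
two natural lifts to the algebras $M_d(\A_i)=\A_i\otimes M_d$. They are the
multilinear maps determined by
\begin{align*}
\Phi_d(a_1\otimes X_1,\dots,a_k\otimes X_k)
 &=\Phi(a_1,\dots,a_k)\,X_1\cdots X_k,\\
\widetilde\Phi_d(a_1\otimes X_1,\dots,a_k\otimes X_k)
 &=\Phi(a_1,\dots,a_k)\,X_1\otimes\dots\otimes X_k.
\end{align*}
These give the \emph{completely bounded norm} $\|\Phi\|_\cb=\sup_d\|\Phi_d\|$
and the \emph{jointly completely bounded norm}
$\|\Phi\|_\jcb=\sup_d\|\widetilde\Phi_d\|$. The first depends on the order of
the variables, while the second does not. For a permutation $\pi\in S_k$, put
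$\Phi\circ\pi(a_{\pi(1)},\dots,a_{\pi(k)})=\Phi(a_1,\dots,a_k)$. The
\emph{symmetrized completely bounded norm} of Oikhberg and Pisier~\cite{OP99} is
\[
\|\Phi\|_\sym=\inf\Big\{\sum_{\pi\in S_k}\|\Psi_\pi\circ\pi\|_\cb:\
\Phi=\sum_{\pi\in S_k}\Psi_\pi\Big\}.
\]
One always has $\|\Phi\|_\jcb\le\|\Phi\|_\sym$. For $k=2$ there is a converse,
due to Pisier and Shlyakhtenko~\cite{PS02} and, in full generality, to Haagerup
and Musat~\cite{HM08}.

\begin{theorem}[Operator space GT]\label{thm:osgt}
Every bilinear form $\Phi$ on a pair of $C^*$-algebras satisfies
$\|\Phi\|_\sym\le2\|\Phi\|_\jcb$.
\end{theorem}

\subsection{The trilinear case}

Pisier~\cite[Problem~21.3]{Pi12} asked whether the two norms are also equivalent
for $k=3$. Bri\"et and Palazuelos~\cite{BP19} showed that they are not, by
constructing forms on $\ell_\infty^n\times\ell_\infty^n\times\ell_\infty^n$ for
which the ratio is at least $cn^{1/8}$. We know of no later improvement of this
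exponent. Our first result triples it.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a nonzero trilinear form
$\Phi:\ell_\infty^n\times\ell_\infty^n\times\ell_\infty^n\to\C$, with
coefficients in $\{-1,0,1\}$, for which
\[
\|\Phi\|_\sym\ge\frac{c\,n^{3/8}}{(\log n)^{7/4}}\,\|\Phi\|_\jcb.
\]
Here $c>0$ is an absolute constant.
\end{theorem}

Our second result gives the exact order of growth in terms of the smallest of
the three dimensions.

\begin{theorem}\label{thm:sharp}
Let $n\in\N$. For all $C^*$-algebras $\A_2,\A_3$ and every trilinear form
$\Phi:\ell_\infty^n\times\A_2\times\A_3\to\C$,
\[
\|\Phi\|_\sym\le4\sqrt n\,\|\Phi\|_\jcb.
\]
Conversely, there are $N\in\N$ and a nonzero trilinear form
$\Phi:\ell_\infty^n\times\ell_\infty^N\times\ell_\infty^N\to\C$ with
\[
\|\Phi\|_\sym\ge\tfrac1{22}\sqrt n\,\|\Phi\|_\jcb.
\]
\end{theorem}

In the last section we show that $N=n^2$ is enough if one gives up a factor
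$\sqrt{\log n}$. For three equal dimensions, the two theorems place the optimal
exponent between $3/8$ and $1/2$. We do not determine it.

Several neighbouring versions of GT are known to fail. P\'erez-Garc\'ia et
al.~\cite{PGWP08} separated the jointly completely bounded norm of trilinear
forms on $\ell_\infty$ from the operator norm, and Bri\"et and
Vidick~\cite{BV13} improved the separation. The latter paper also bounds it by
$O(\sqrt n)$ using random signs, and our proof of the upper bound in
Theorem~\ref{thm:sharp} adapts that argument. More recently, Araiza, Junge and
Palazuelos~\cite{AJP24} disproved the matrix-valued version of
Theorem~\ref{thm:osgt}.

As in~\cite{BP19}, we get lower bounds on $\|\Phi\|_\sym$ from an argument of
Varopoulos~\cite{Va74}. The work lies in bounding $\|\Phi\|_\jcb$, which for
real coefficients is the entangled bias of a three-player XOR game, up to
normalization. In~\cite{BP19} this is done with a non-commutative generalized
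von Neumann inequality (see also~\cite{BBBLL18}), at the price of three
applications of the Cauchy--Schwarz inequality. We use a convolution twisted by
partly random signs. After a Fourier transform, its lift takes the form
$\sum_eA_e\otimes W_e$, where the $A_e$ are the coefficients of the first
argument in many nearly unbiased bases. We split each $A_e$ according to the
size of its singular values. The large singular values have little total mass.
The contribution of the small ones is bounded by taking a high power and looking
at a single entry, which turns the problem into a scalar one.

Some ingredients have well-known relatives. The use of many unbiased bases is in
the spirit of monogamy-of-entanglement games~\cite{TFKW13}.
Lemma~\ref{lem:words} combines the squaring step from the spectral refutation of
random 3XOR instances (see~\cite{BM16}) with the letter-by-letter summation that
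makes the injective norm of non-negative tensors multiplicative~\cite{ZCH10}.
Lemma~\ref{lem:trunc} is a matrix version of the coherence bound for sparse
representations~\cite{DE03}, and truncation is a standard step in proofs of the
non-commutative GT~\cite{Ha85}. The lower bound in Theorem~\ref{thm:sharp} uses
moments of random matrices with operator coefficients, as in the work of
Haagerup and Thorbj{\o}rnsen~\cite{HT99}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries}

We write $a\lesssim b$ if $a$ is at most an absolute constant times $b$. For a
matrix $M$, we write $\|M\|$ for the operator norm, $\|M\|_2$ for the
Hilbert--Schmidt norm and $\overline M$ for the entrywise conjugate. Inner
products are linear in the second variable, and $\Exp$ denotes a uniform
average. For $a,b\in\F_2^m$ we put $\chi_a(b)=(-1)^{a\cdot b}$.

Let $\Phi$ be a trilinear form on finite-dimensional $\ell_\infty$ spaces, with
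coefficients $\Phi_{ijk}$ in the standard bases. Then $\|\Phi\|_\cb$ and
$\|\Phi\|_\jcb$ are the suprema of the norms of
\[
\Phi_d(X,Y,Z)=\sum_{i,j,k}\Phi_{ijk}X(i)Y(j)Z(k),\qquad
\widetilde\Phi_d(X,Y,Z)=\sum_{i,j,k}\Phi_{ijk}X(i)\otimes Y(j)\otimes Z(k),
\]
over all $d$ and all maps $X,Y,Z$ whose values are contractions in $M_d$. The
\emph{dilation} of a possibly rectangular matrix $M$ is the Hermitian matrix
$\left(\begin{smallmatrix}0&M\\M^*&0\end{smallmatrix}\right)$. If the factors in
a sum of tensor products are replaced by their dilations, then the old sum is a
submatrix of the new one. So Hermitian contractions suffice to compute
$\|\Phi\|_\jcb$.

We need two standard facts (see~\cite[Chapters 2 and 4]{Ve18}). The first is
Hoeffding's inequality: for independent uniform signs $\eps_i$, real $c_i$ and
$\theta>0$,
\begin{equation}\label{eq:hoeffding}
\Pr\Big[\sum_i\eps_ic_i>\theta\Big]\le
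\exp\Big(-\frac{\theta^2}{2\sum_ic_i^2}\Big).
\end{equation}
The second is that $\R^m$ contains a set $\mathcal N$ of at most $9^m$ unit
vectors such that every real $m\times m$ matrix $M$ satisfies
\begin{equation}\label{eq:net}
\|M\|\le2\max_{y,z\in\mathcal N}y^{\mathsf T}Mz.
\end{equation}

The following observation lets us test an operator on product vectors only.

\begin{lemma}\label{lem:power}
Let $H$ be a Hermitian matrix and let $\Lambda\ge0$. Suppose that for every
$L\in\N$, all entries of $H^L$ have modulus at most $\Lambda^L$. Then
$\|H\|\le\Lambda$.
\end{lemma}

\begin{proof}
If $H$ has size $m$, then $\|H\|^L=\|H^L\|\le m\Lambda^L$. Take $L$th roots and
let $L\to\infty$.
\end{proof}

\subsection{The example}

Let $p\ge2$ be a power of two. Let $F=\F_2^{\log_2p}$ and $V=F\times F$, and let
$\Gamma=F\times F\times V$, a group of order $p^4$. Given maps
\[
\eps:F\times V\to\{-1,1\},\qquad \rho:V\times F\to F,\qquad r:V\times F\to V,
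\]
define a trilinear form on $\ell_\infty^\Gamma$ by
\begin{multline}\label{eq:form}
\Phi(f_1,f_2,f_3)=\sum_{x,\lambda,\mu\in V}\ \sum_{g,u\in F}
\eps(g,\lambda)\,\chi_{\rho(x,g)}(u)\,\chi_{r(x,g)}(\lambda+\mu)\\
\times f_1(x_1,x_2,\lambda)\,f_2(g,u,\mu)\,f_3(g+x_1,u+x_2,\lambda+\mu),
\end{multline}
where $x=(x_1,x_2)$. This is the convolution form of $\Gamma$ with a sign
attached to each of its $p^8$ terms.

We encode the three maps in a frame and a graph. Let $T=F\times V$. For
$t=(g,\tau)\in T$, define a unit vector $v_t\in\R^V$ by
\[
v_t(\lambda)=\tfrac1p\,\eps(g,\lambda)\chi_\tau(\lambda).
\]
Let $E=V\times T$. We view $e=(x,g,\tau)\in E$ as an edge from $e^-\in T$ to
$e^+\in T$ that carries two labels $\rho(e),\sigma(e)\in F$, where
\[
e^-=(g,\tau),\qquad e^+=(g+x_1,\tau+r(x,g)),\qquad
\rho(e)=\rho(x,g),\qquad \sigma(e)=x_2.
\]
Note that $|T|=p^3$ and $|E|=p^5$. For $h,\omega\in F$, let $M_{h,\omega}$ be
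the $T\times T$ matrix with entries
\[
M_{h,\omega}(t,t')=\sum_{e:\ e^-=t,\ e^+=t'}
\chi_h(\rho(e))\,\chi_\omega(\sigma(e)).
\]
The matrix $M_{0,0}$ is a sum of $p^2$ permutation matrices, so
$\|M_{0,0}\|\le p^2$. Finally, call $\beta:T\to[0,\infty)$ \emph{admissible} if
$\sum_{\tau\in V}\beta(g,\tau)\le1$ for every $g\in F$.

\begin{proposition}\label{prop:random}
There is an absolute constant $K$ such that for every $p$, the maps
$\eps,\rho,r$ can be chosen with the following properties.
\begin{enumerate}
\item[(i)] For distinct $t,t'\in T$, we have
$|\langle v_t,v_{t'}\rangle|\le K\sqrt{\log p}/p$.
\item[(ii)] For all vectors $(\xi_\lambda)_{\lambda\in V}$ in the unit ball of a
Hilbert space and all $S\subseteq T$,
\[
\sum_{t\in S}\Big\|\frac1p\sum_{\lambda\in V}v_t(\lambda)\xi_\lambda\Big\|^2
\le K\Big(1+\frac{|S|}{p^2}\Big)\log p.
\]
\item[(iii)] For all admissible $\beta,\gamma$, we have
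$\sum_{e\in E}\beta(e^-)\gamma(e^+)\le Kp\log p$.
\item[(iv)] For all $(h,\omega)\ne(0,0)$, we have $\|M_{h,\omega}\|\le Kp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose all values of $\eps,\rho,r$ independently and uniformly. We show that for
$K$ large enough, each property fails with probability at most $1/5$.

(i) Distinct vectors with the same $g$ are orthogonal. Any other inner product
is an average of $p^2$ independent uniform signs. Apply~\eqref{eq:hoeffding} and
a union bound over at most $p^6$ pairs.

(ii) For $a\in\{-1,1\}^V$ put $a_t=\langle v_t,a\rangle/p$. Let
$z\in\{-1,0,1\}^T$ have $m\ge1$ nonzero entries. Then
\[
\sum_tz_ta_t=\sum_{g,\lambda}\eps(g,\lambda)\cdot
\frac{a(\lambda)}{p^2}\sum_\tau z_{(g,\tau)}\chi_\tau(\lambda).
\]
By Parseval's identity, the squares of the coefficients of the $\eps(g,\lambda)$
add up to $m/p^2$. For each $m$ there are at most $2^{p^2}(2p^3)^m$ pairs
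$(a,z)$. So by~\eqref{eq:hoeffding}, with probability at least $4/5$,
\[
\sum_tz_ta_t\lesssim\Big(\frac m{p^2}\,(p^2+m\log p)\Big)^{1/2}
\qquad\text{for all }m,a,z.
\]
On this event, the $m$th largest of the numbers $a_t^2$ is
$\lesssim1/m+(\log p)/p^2$. Summing over $m\le|S|\le p^3$ proves (ii) when the
$\xi_\lambda$ are signs. In general, the left side of (ii) equals
$\sum Q_{\lambda\lambda'}\operatorname{Re}\langle\xi_\lambda,\xi_{\lambda'}\rangle$
for a real positive semidefinite matrix $Q$ that does not depend on the
$\xi_\lambda$. By Grothendieck's inequality~\cite{Gr53}, this is at most an
absolute constant times the maximum of $a^{\mathsf T}Qb$ over sign vectors
$a,b$. Since $Q$ is positive semidefinite, the maximum is attained with $a=b$.

(iii) The sum is bilinear and monotone in $\beta,\gamma$. We may therefore
assume that these are the indicator functions of the graphs of two maps
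$\varphi,\varphi':F\to V$. The sum then counts the pairs $(x,g)$ with
$r(x,g)=\varphi(g)+\varphi'(g+x_1)$. This count $N$ is binomial with parameters
$p^3$ and $p^{-2}$. Hence $\Exp\exp(N)\le\exp(2p)$ and
$\Pr[N>Kp\log p]\le\exp(2p)\,p^{-Kp}$. There are $p^{4p}$ pairs
$(\varphi,\varphi')$.

(iv) The space $\C^T$ is the orthogonal sum, over $\mu\in V$, of the spaces of
functions of the form $(g,\tau)\mapsto f(g)\chi_\mu(\tau)$. Each of them is
invariant under $M_{h,\omega}$, which acts there as the $p\times p$ matrix $M$
given by
\[
M(g,g+x_1)=\sum_{x_2\in F}\chi_\omega(x_2)\,\chi_h(\rho(x,g))\,\chi_\mu(r(x,g)).
\]
If $h=0$ and $\mu=0$, then $\omega\ne0$ and $M=0$. Otherwise the $p^3$ summands
that occur in the entries of $M$ are independent uniform signs. For real unit
vectors $y,z$, the sum $y^{\mathsf T}Mz$ then has variance $p$. By
\eqref{eq:hoeffding} and~\eqref{eq:net},
$\Pr[\|M\|>Kp]\le81^p\exp(-K^2p/8)$. There are at most $p^4$ triples
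$(h,\omega,\mu)$.
\end{proof}

For the rest of this section, $\Phi$ is the form~\eqref{eq:form} for such a
choice of $\eps,\rho,r$.

\subsection{Bounding the jointly completely bounded norm}

\begin{proposition}\label{prop:jcb}
We have $\|\Phi\|_\jcb\lesssim p^{13/2}(\log p)^{7/4}$.
\end{proposition}

Fix maps $X,Y,Z$ from $\Gamma$ to the Hermitian contractions in $M_d$. For
$x\in V$, $t=(g,\tau)\in T$, $u\in F$ and $e\in E$, define
\begin{gather*}
A_{(x,t)}=\frac1p\sum_{\lambda\in V}v_t(\lambda)X(x_1,x_2,\lambda),\\
B_t(u)=\Exp_{\mu\in V}\,\chi_\tau(\mu)Y(g,u,\mu),\qquad
C_t(u)=\Exp_{\nu\in V}\,\chi_\tau(\nu)Z(g,u,\nu),\\
W_e=\Exp_{u\in F}\,\chi_{\rho(e)}(u)\,B_{e^-}(u)\otimes C_{e^+}(u+\sigma(e)).
\end{gather*}
All of these are Hermitian contractions. The sum
$\sum_\tau\chi_\tau(\lambda+\mu+\nu)$ equals $p^2$ if $\nu=\lambda+\mu$ and
vanishes otherwise, so
\begin{equation}\label{eq:H}
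\widetilde\Phi_d(X,Y,Z)=p^5H,\qquad\text{where}\qquad
H=\sum_{e\in E}A_e\otimes W_e.
\end{equation}
Moreover, Parseval's identity gives, for all $g,u\in F$,
\begin{equation}\label{eq:parseval}
\sum_\tau B_{(g,\tau)}(u)^2\le\Id,\qquad \sum_\tau C_{(g,\tau)}(u)^2\le\Id.
\end{equation}

Proposition~\ref{prop:jcb} rests on two lemmas, one about the $W_e$ and one
about the $A_e$. For a word $\be=(e_1,\dots,e_L)\in E^L$, write
$W_\be=W_{e_L}\cdots W_{e_1}$. We define $\be^\pm\in T^L$ and
$\rho(\be),\sigma(\be)\in F^L$ letter by letter.

\begin{lemma}\label{lem:words}
Let $L\in\N$, and let $w(\be)$ be the entry of $W_\be$ in some fixed position.
Then
\[
\|w\|_{\ell_2(E^L)}\le(Kp\log p)^{L/2}
\qquad\text{and}\qquad
\|w\|_{\ell_{4/3}(E^L)}\le\big((K+1)^3p^5\log p\big)^{L/4}.
\]
\end{lemma}

\begin{proof}
There are standard basis vectors $\eta,\eta',\zeta,\zeta'\in\C^d$ such that
$w(\be)=\langle\eta'\otimes\zeta',W_\be(\eta\otimes\zeta)\rangle$. For
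$\bt\in T^L$, define functions $b_\bt,c_\bt:F^L\to\C$ by
\[
b_\bt(\bu)=\langle\eta',B_{t_L}(u_L)\cdots B_{t_1}(u_1)\eta\rangle,\qquad
c_\bt(\bu)=\langle\zeta',C_{t_L}(u_L)\cdots C_{t_1}(u_1)\zeta\rangle.
\]
For such functions we use the norm $\|b\|=(\Exp_\bu|b(\bu)|^2)^{1/2}$. By the
definition of $W_e$,
\begin{equation}\label{eq:w}
w(\be)=\Exp_{\bu}\,\chi_{\rho(\be)}(\bu)\,b_{\be^-}(\bu)\,
c_{\be^+}(\bu+\sigma(\be)).
\end{equation}

First we estimate $w$ without using cancellation. For $0\le l\le L$, put
\[
\beta(t_1,\dots,t_l)=
\Exp_{u_1,\dots,u_l}\|B_{t_l}(u_l)\cdots B_{t_1}(u_1)\eta\|^2,
\]
and define $\gamma$ in the same way from $C$ and $\zeta$. Both equal $1$ on the
empty word, and we have $\|b_\bt\|^2\le\beta(\bt)$ and
$\|c_\bt\|^2\le\gamma(\bt)$. By~\eqref{eq:parseval}, the function
$t\mapsto\beta(t_1,\dots,t_{l-1},t)$ is $\beta(t_1,\dots,t_{l-1})$ times an
admissible function, and likewise for $\gamma$. We sum over the letters one at a
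time, starting with the last. An admissible function has total mass at most $p$,
so
\begin{equation}\label{eq:mass}
\sum_\bt\|b_\bt\|^2\le p^L,\qquad\sum_\bt\|c_\bt\|^2\le p^L.
\end{equation}
In the same way, Proposition~\ref{prop:random}(iii) gives
\begin{equation}\label{eq:unsigned}
\sum_\be\|b_{\be^-}\|^2\|c_{\be^+}\|^2\le(Kp\log p)^L.
\end{equation}
Since $|w(\be)|\le\|b_{\be^-}\|\|c_{\be^+}\|$ by~\eqref{eq:w}, this proves the
$\ell_2$ bound.

Second, we use the labels to show that
\begin{equation}\label{eq:signed}
\sum_\be\frac{|w(\be)|^2}{\|b_{\be^-}\|\|c_{\be^+}\|}\le\big((K+1)p^2\big)^L,
\end{equation}
where $0/0$ is read as $0$. For $b:F^L\to\C$ and $\bh,\bw\in F^L$, let
\[
\widehat b(\bh,\bw)=\Exp_\bu\,\chi_{\bw}(\bu)\,\overline{b(\bu)}\,b(\bu+\bh).
\]
The \emph{support} of $(\bh,\bw)$ is the set of $l$ with
$(h_l,\omega_l)\ne(0,0)$. For each $I\subseteq\{1,\dots,L\}$,
\begin{equation}\label{eq:partial}
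\sum_{(\bh,\bw)\text{ with support in }I}|\widehat b(\bh,\bw)|^2
\le p^{|I|}\|b\|^4.
\end{equation}
To see this, write $\bu=(\bu',\bu'')$ with $\bu'\in F^I$. By Parseval's
identity, the transform of the function $b(\cdot,\bu'')$ on $F^I$ has Euclidean
norm $p^{|I|/2}\|b(\cdot,\bu'')\|^2$. On pairs with support in $I$, the function
$\widehat b$ is the average of these transforms over $\bu''$. So
\eqref{eq:partial} follows from the triangle inequality.

Taking the squared modulus of~\eqref{eq:w} and expanding in characters gives
\[
|w(\be)|^2=p^{-L}\sum_{\bh,\bw}\chi_\bh(\rho(\be))\,\chi_{\bw}(\sigma(\be))\,
\widehat b_{\be^-}(\bh,\bw)\,\widehat c_{\be^+}(\bh,\bw).
\]
Define vectors indexed by $T^L$ by
$y_{\bh,\bw}(\bt)=\widehat b_\bt(\bh,\bw)/\|b_\bt\|$ and
$z_{\bh,\bw}(\bt)=\widehat c_\bt(\bh,\bw)/\|c_\bt\|$. The left side
of~\eqref{eq:signed} is then
\[
p^{-L}\sum_{\bh,\bw}y_{\bh,\bw}^{\mathsf T}
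\big(M_{h_1,\omega_1}\otimes\dots\otimes M_{h_L,\omega_L}\big)z_{\bh,\bw}.
\]
Consider the terms whose support is a given set $I$. By
Proposition~\ref{prop:random}(iv), their matrices have norm at most
$(Kp)^{|I|}p^{2(L-|I|)}$. By \eqref{eq:partial} and~\eqref{eq:mass}, the squared
Euclidean norms of their vectors $y_{\bh,\bw}$ add up to at most $p^{|I|+L}$,
and the same holds for the $z_{\bh,\bw}$. The Cauchy--Schwarz inequality now
bounds the whole expression by
\[
p^{-L}\sum_I(Kp)^{|I|}\,p^{2(L-|I|)}\,p^{|I|+L}=(K+1)^Lp^{2L},
\]
which proves~\eqref{eq:signed}.

Finally, write
\[
|w(\be)|^{4/3}=
\Big(\frac{|w(\be)|^2}{\|b_{\be^-}\|\|c_{\be^+}\|}\Big)^{2/3}
\big(\|b_{\be^-}\|^2\|c_{\be^+}\|^2\big)^{1/3}.
\]
H\"older's inequality, \eqref{eq:signed} and~\eqref{eq:unsigned} give
$\sum_\be|w(\be)|^{4/3}\le\big(K(K+1)^2p^5\log p\big)^{L/3}$.
\end{proof}

\begin{corollary}\label{cor:W}
The matrices $W_e$ have the following properties.
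\begin{enumerate}
\item[(a)] $\big\|\sum_e\overline{W_e}\otimes W_e\big\|\le Kp\log p$.
\item[(b)] Let $(D_e)_{e\in E}$ be matrices of a common, possibly rectangular,
size. Suppose that $\sum_e\|D_e\xi\|^4\le\Lambda$ and
$\sum_e\|D_e^*\xi'\|^4\le\Lambda$ for all unit vectors $\xi,\xi'$. Then
\[
\Big\|\sum_eD_e\otimes W_e\Big\|\lesssim(\Lambda p^5\log p)^{1/4}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The matrix in (a) is Hermitian. Each entry of its $L$th power is an inner
product of two functions $w$ as in Lemma~\ref{lem:words}. So (a) follows from
the $\ell_2$ bound and Lemma~\ref{lem:power}.

For (b), note that the dilation of $D_e$ sends $(\xi',\xi)$ to a vector of
squared norm $\|D_e\xi\|^2+\|D_e^*\xi'\|^2$. By the triangle inequality in
$\ell_2(E)$, the dilations satisfy the hypothesis with the same $\Lambda$. We
may thus assume that the $D_e$ are Hermitian. Summing over one letter at a time
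gives $\sum_\be\|D_{e_L}\cdots D_{e_1}\xi\|^4\le\Lambda^L$ for every unit vector
$\xi$. An entry of $(\sum_eD_e\otimes W_e)^L$ has the form
$\sum_\be\langle\xi',D_{e_L}\cdots D_{e_1}\xi\rangle\,w(\be)$ with unit vectors
$\xi,\xi'$. By H\"older's inequality, its modulus is at most
$\Lambda^{L/4}\|w\|_{\ell_{4/3}}$. Now apply Lemmas~\ref{lem:words}
and~\ref{lem:power}.
\end{proof}

We would like to apply part (b) to the $A_e$ with $\Lambda$ about $p$. The
obstacle is their large singular values. The next lemma shows that these carry
so little mass that part (a) can deal with them.

\begin{lemma}\label{lem:trunc}
Let $\kappa>0$, and let $(v_t)$ be a finite family of unit vectors in $\R^m$
with $|\langle v_t,v_{t'}\rangle|\le\kappa$ for $t\ne t'$. Let $X_1,\dots,X_m$
be contractions of size $d_1\times d_2$, and put
$A_t=m^{-1/2}\sum_\lambda v_t(\lambda)X_\lambda$. Write $A_t=A_t'+A_t''$, where
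$A_t''$ consists of the terms in the singular value decomposition of $A_t$ whose
singular value exceeds $\sqrt{2\kappa}$. Then
\[
\sum_t\|A_t''\|_2^2\le2\sqrt{d_1d_2}.
\]
\end{lemma}

\begin{proof}
Put $R=\sum_tA_t''(A_t'')^*$ and $S=\sum_t(A_t'')^*A_t''$. Let $P_t$ be the
orthogonal projection onto the range of $A_t''$. Then $A_t''=P_tA_t$ and
$0\le2\kappa\sum_tP_t\le R$.

Let $U$ be the block matrix $(v_t(\lambda)P_t)_{t,\lambda}$, and let $G$ be the
block column $(m^{-1/2}X_\lambda)_\lambda$. Then $G$ is a contraction and $UG$
is the block column $(A_t'')_t$. The matrix $UU^*$ has blocks
$\langle v_t,v_{t'}\rangle P_tP_{t'}$. Its diagonal blocks are projections, and
its off-diagonal part $N$ satisfies
\[
\|N\|_2^2\le\kappa^2\sum_{t,t'}\tr(P_tP_{t'})
=\kappa^2\Big\|\sum_tP_t\Big\|_2^2\le\tfrac14\|R\|_2^2.
\]
Let $J=(UG)(UG)^*$, so that $0\le J\le UU^*\le\Id+N$. Since $J$ has rank at most
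$d_2$,
\[
\|J\|_2^2\le\tr\big(J(\Id+N)\big)\le\big(\sqrt{d_2}+\|N\|_2\big)\|J\|_2.
\]
We have $S=(UG)^*(UG)$, and hence $\|S\|_2=\|J\|_2$. This proves the first of
the inequalities
\[
\|S\|_2\le\sqrt{d_2}+\tfrac12\|R\|_2,\qquad
\|R\|_2\le\sqrt{d_1}+\tfrac12\|S\|_2,
\]
and the second follows by applying the same argument to the adjoints. Thus
$\|R\|_2$ and $\|S\|_2$ are at most $2\max(d_1,d_2)^{1/2}$. The sum in the lemma
equals both $\tr R$ and $\tr S$. It remains to note that
$\tr R\le\sqrt{d_1}\|R\|_2$ and $\tr S\le\sqrt{d_2}\|S\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jcb}]
By~\eqref{eq:H}, we must show that $\|H\|\lesssim p^{3/2}(\log p)^{7/4}$. We
view $H$ as an operator on $\C^d\otimes\C^{d^2}$. Let
$\Omega_m=m^{-1/2}\sum_i\delta_i\otimes\delta_i$, where $(\delta_i)$ is the
standard basis of $\C^m$. For matrices $D,D'$ of size $d_1\times d_2$,
\begin{equation}\label{eq:omega}
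\langle\Omega_{d_1},(D\otimes D')\Omega_{d_2}\rangle
=\frac1{\sqrt{d_1d_2}}\sum_{i,j}D_{ij}D'_{ij}.
\end{equation}
Call a vector \emph{$m$-flat} if it equals $(P\otimes Q)\Omega_m$ for some
contractions $P:\C^m\to\C^d$ and $Q:\C^m\to\C^{d^2}$.

We first test $H$ on a $d_1$-flat vector $\phi=(P_1\otimes Q_1)\Omega_{d_1}$ and
a $d_2$-flat vector $\psi=(P_2\otimes Q_2)\Omega_{d_2}$. Put
$\widetilde A_e=P_1^*A_eP_2$ and $\widetilde W_e=Q_1^*W_eQ_2$, so that
\begin{equation}\label{eq:compress}
\langle\phi,H\psi\rangle=\sum_e
\langle\Omega_{d_1},(\widetilde A_e\otimes\widetilde W_e)\Omega_{d_2}\rangle.
\end{equation}
For each $x\in V$, apply Lemma~\ref{lem:trunc} to the $p^2$ contractions
$P_1^*X(x_1,x_2,\lambda)P_2$. By Proposition~\ref{prop:random}(i), we may take
$\kappa=K\sqrt{\log p}/p$. This gives a splitting $\widetilde A_e=A_e'+A_e''$
with
\[
\sum_e\|A_e''\|_2^2\le2p^2\sqrt{d_1d_2}.
\]
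By~\eqref{eq:omega} and Corollary~\ref{cor:W}(a),
\[
\frac1{\sqrt{d_1d_2}}\sum_e\|\widetilde W_e\|_2^2
\le\Big\|\sum_e\overline{\widetilde W_e}\otimes\widetilde W_e\Big\|
\le Kp\log p.
\]
So by \eqref{eq:omega} and the Cauchy--Schwarz inequality, the $A_e''$
contribute at most $(2Kp^3\log p)^{1/2}$ to the modulus of~\eqref{eq:compress}.

To treat the $A_e'$, fix $x\in V$ and a unit vector $\xi$. By
Proposition~\ref{prop:random}(ii), the $m$th largest of the numbers
$\|\widetilde A_{(x,t)}\xi\|^2$, $t\in T$, is at most $K(1/m+1/p^2)\log p$. We
also have $\|A_e'\xi\|^2\le\min(2\kappa,\|\widetilde A_e\xi\|^2)$. Therefore
\[
\sum_{t\in T}\|A'_{(x,t)}\xi\|^4\lesssim(\log p)^2\sum_{m=1}^{p^3}
\Big(\min\Big(\frac1p,\frac1m\Big)+\frac1{p^2}\Big)^2
\lesssim\frac{(\log p)^2}p.
\]
The same holds for the adjoints. Summing over $x$, we see that
Corollary~\ref{cor:W}(b) applies to the $A_e'$ with
$\Lambda\lesssim p(\log p)^2$. Their contribution to~\eqref{eq:compress} thus
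has modulus at most
$\|\sum_eA_e'\otimes W_e\|\lesssim p^{3/2}(\log p)^{3/4}$.

There is also a trivial bound. The contractions $\widetilde A_e$ and
$\widetilde W_e$ have rank at most $\min(d_1,d_2)$. By~\eqref{eq:omega}, each of
the $p^5$ terms of~\eqref{eq:compress} therefore has modulus at most
$\min(d_1,d_2)/\sqrt{d_1d_2}$. Altogether,
\begin{equation}\label{eq:flat}
|\langle\phi,H\psi\rangle|\lesssim
\min\Big(p^{3/2}(\log p)^{3/4},\ p^5\,\frac{\min(d_1,d_2)}{\sqrt{d_1d_2}}\Big).
\end{equation}

Now let $\psi$ be any unit vector in $\C^d\otimes\C^{d^2}$. Let
$s_1\ge s_2\ge\cdots$ be its Schmidt coefficients, padded with zeros. For
$j\ge0$, collect the terms of the Schmidt decomposition whose index lies in
$[2^j,2^{j+1})$. Their sum can be written as $\alpha_j\psi_j$, where $\psi_j$ is
$2^j$-flat and $\alpha_j=2^{j/2}s_{2^j}$. Since the $s_i$ are non-increasing,
$\sum_j\alpha_j^2\le2$. Decompose a second unit vector in the same way, as
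$\phi=\sum_i\alpha_i'\phi_i$. Apply~\eqref{eq:flat} to each pair
$\phi_i,\psi_j$, and use the Cauchy--Schwarz inequality for each fixed value of
$m=i-j$. This gives
\[
|\langle\phi,H\psi\rangle|\lesssim\sum_{m\in\Z}
\min\big(p^{3/2}(\log p)^{3/4},\ p^52^{-|m|/2}\big)
\lesssim p^{3/2}(\log p)^{7/4}.\qedhere
\]
\end{proof}

\subsection{Bounding the symmetrized completely bounded norm}

For all forms in this paper, the symmetrized norm can be computed exactly. The
following lemma is a case of the slice bound in~\cite{BP19}, which goes back to
Varopoulos~\cite{Va74}.

\begin{lemma}\label{lem:sym}
Let $\Psi$ be a trilinear form on finite-dimensional $\ell_\infty$ spaces.
Suppose that any two distinct triples $(i,j,k)$ with $\Psi_{ijk}\ne0$ agree in
at most one coordinate. Then $\|\Psi\|_\sym=\sum_{i,j,k}|\Psi_{ijk}|$.
\end{lemma}

\begin{proof}
The upper bound is the triangle inequality. For the lower bound, let
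$\theta_{ijk}=\overline{\Psi_{ijk}}/|\Psi_{ijk}|$ if $\Psi_{ijk}\ne0$, and let
$\theta_{ijk}=0$ otherwise. The matrix $Y(j)=(\theta_{ijk})_{i,k}$ has at most
one nonzero entry in each row and column, so it is a contraction. Let $X(i)$ be
the $i$th standard row vector and $Z(k)$ the $k$th standard column vector. Then
$X(i)Y(j)Z(k)=\theta_{ijk}$. After padding these matrices with zeros to a common
square size, we get
\[
\Big|\sum_{i,j,k}\Xi_{ijk}\theta_{ijk}\Big|\le\|\Xi\|_\cb
\]
for every trilinear form $\Xi$ on the same spaces. The hypothesis is symmetric
in the three coordinates, so the left side is also at most
$\|\Xi\circ\pi\|_\cb$ for every $\pi\in S_3$. Apply this to each term of a
decomposition $\Psi=\sum_\pi\Psi_\pi$ and add up.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since the ratio of the two norms is always at least $1$, we may assume that
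$n\ge16$. Let $p$ be the power of two with $p^4\le n<16p^4$. Extend the
form~\eqref{eq:form} to $\ell_\infty^n$ by zero coefficients, which leaves its
jointly completely bounded norm unchanged. Its support consists of the $p^8$
triples $(i,j,i+j)$ with $i,j\in\Gamma$, so Lemma~\ref{lem:sym} gives
$\|\Phi\|_\sym=p^8$. By Proposition~\ref{prop:jcb},
\[
\frac{\|\Phi\|_\sym}{\|\Phi\|_\jcb}\gtrsim\frac{p^{3/2}}{(\log p)^{7/4}}
\gtrsim\frac{n^{3/8}}{(\log n)^{7/4}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

\subsection{The upper bound}

Assume that $\|\Phi\|_\jcb$ is finite, and let $\Lambda>2\|\Phi\|_\jcb$. For
$\eps\in\{-1,1\}^n$, the bilinear form $\Phi(\eps,\cdot,\cdot)$ has jointly
completely bounded norm at most $\|\Phi\|_\jcb$. By Theorem~\ref{thm:osgt}, it
can be written as $\Psi_\eps+\Xi_\eps$, where both $\Psi_\eps$ and the transpose
of $\Xi_\eps$ have completely bounded norm at most $\Lambda$. Put
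\[
\Psi(a,b,c)=\Exp_\eps\,\langle\eps,a\rangle\Psi_\eps(b,c),\qquad
\Xi(a,b,c)=\Exp_\eps\,\langle\eps,a\rangle\Xi_\eps(b,c).
\]
Then $\Phi=\Psi+\Xi$, because $\Exp_\eps\langle\eps,a\rangle\eps=a$. Let $X,Y,Z$
lie in the unit balls of $M_d(\ell_\infty^n)$, $M_d(\A_2)$ and $M_d(\A_3)$. The
Cauchy--Schwarz inequality for matrices gives
\[
\|\Psi_d(X,Y,Z)\|
=\Big\|\Exp_\eps\Big(\sum_i\eps_iX(i)\Big)(\Psi_\eps)_d(Y,Z)\Big\|
\le\Big\|\sum_iX(i)X(i)^*\Big\|^{1/2}\Lambda\le\sqrt n\,\Lambda.
\]
The same estimate applies to $\Xi$ with its last two variables interchanged.
Hence $\|\Phi\|_\sym\le2\sqrt n\,\Lambda$. Now let $\Lambda$ decrease to
$2\|\Phi\|_\jcb$.

\subsection{The lower bound}

We twist the convolution on $\Z_n=\Z/n\Z$ by a random sign matrix, which is
shown to the second and third arguments and hidden from the first. Let $\Sigma$
be the set of all sign matrices $\eps=(\eps_{jk})_{j,k\in\Z_n}$. For a function
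$f_1$ on $\Z_n$ and functions $f_2,f_3$ on $\Sigma\times\Z_n$, define
\[
\Phi(f_1,f_2,f_3)=\Exp_{\eps\in\Sigma}\sum_{j,k\in\Z_n}
\eps_{jk}\,f_1(j+k)\,f_2(\eps,j)\,f_3(\eps,k).
\]
By Lemma~\ref{lem:sym}, $\|\Phi\|_\sym=n^2$. The following proposition therefore
completes the proof of Theorem~\ref{thm:sharp}.

\begin{proposition}\label{prop:hidden}
This form satisfies $\|\Phi\|_\jcb\le22\,n^{3/2}$.
\end{proposition}

\begin{proof}
Let $X,Y,Z$ take values in the contractions of $M_d$. We let them act on the
first, second and third factor of $(\C^d)^{\otimes3}$, respectively. Let
$\phi,\psi$ be unit vectors in this space. Define a block matrix and two block
vectors by
\[
D_\eps=\big(\eps_{jk}X(j+k)\big)_{j,k},\qquad
y_\eps=\big(Y(\eps,j)^*\phi\big)_j,\qquad
z_\eps=\big(Z(\eps,k)\psi\big)_k.
\]
Both vectors have norm at most $\sqrt n$, so
\begin{equation}\label{eq:Dz}
|\langle\phi,\widetilde\Phi_d(X,Y,Z)\psi\rangle|
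=|\Exp_\eps\langle y_\eps,D_\eps z_\eps\rangle|
\le\sqrt n\,\big(\Exp_\eps\|D_\eps z_\eps\|^{2n}\big)^{1/(2n)}.
\end{equation}
Let $Q_\eps=(D_\eps^*D_\eps)^n$, and denote its diagonal blocks by $Q_\eps(k)$.
H\"older's inequality for the spectral measure of $D_\eps^*D_\eps$ gives
$\|D_\eps z_\eps\|^{2n}\le n^{n-1}\langle z_\eps,Q_\eps z_\eps\rangle$. A
positive $n\times n$ block matrix is at most $n$ times its block diagonal part.
Moreover, $Q_\eps(k)$ is positive and commutes with the contraction $Z(\eps,k)$,
so $Z(\eps,k)^*Q_\eps(k)Z(\eps,k)\le Q_\eps(k)$. Therefore
\[
\Exp_\eps\|D_\eps z_\eps\|^{2n}
\le n^n\,\Exp_\eps\sum_k\langle\psi,Q_\eps(k)\psi\rangle
\le n^n\Big\|\Exp_\eps\sum_kQ_\eps(k)\Big\|.
\]

Expand $\sum_kQ_\eps(k)$ into monomials. Each term is a product of $2n$
contractions that do not depend on $\eps$, times a product of $2n$ entries of
$\eps$. The latter product has expectation $0$ or $1$. So the last norm is at
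most the number obtained by replacing every $X(i)$ with the scalar $1$, namely
$\Exp_\eps\tr\big((\eps^{\mathsf T}\eps)^n\big)\le n\,\Exp_\eps\|\eps\|^{2n}$.
For real unit vectors $y,z$, Khintchine's inequality gives
$\Exp_\eps(y^{\mathsf T}\eps z)^{2n}\le(2n-1)!!\le n^n$. It follows
from~\eqref{eq:net} that $\Exp_\eps\|\eps\|^{2n}\le4^n81^nn^n=18^{2n}n^n$.
Hence~\eqref{eq:Dz} is at most $18\,n^{1/(2n)}n^{3/2}\le22\,n^{3/2}$.
\end{proof}

\begin{remark}
This proof uses only that the values of $X,Y,Z$ lie in three commuting
$C^*$-algebras. So Proposition~\ref{prop:hidden} also holds for the
commuting-operator norm considered in~\cite{BP19}. We make no such claim for
Proposition~\ref{prop:jcb}, whose proof uses finite-dimensional tensor products.
\end{remark}

\section{Alternative tensors}

The form in Proposition~\ref{prop:hidden} has $N=n2^{n^2}$. A simplified version
of~\eqref{eq:form} is much smaller and almost as good.

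\begin{proposition}
Let $n\ge2$ be a power of two. There is a nonzero trilinear form $\Phi$ on
$\ell_\infty^n\times\ell_\infty^{n^2}\times\ell_\infty^{n^2}$ with
$\|\Phi\|_\sym\gtrsim\sqrt{n/\log n}\;\|\Phi\|_\jcb$.
\end{proposition}

\begin{proof}
Let $V=\F_2^{\log_2n}$. Choose $\eps:V\times V\to\{-1,1\}$ so that for every map
$\varphi:V\to V$, the matrix
$\big(\eps(g,\lambda)\chi_{\varphi(g)}(\lambda)\big)_{g,\lambda}$ has norm
$\lesssim\sqrt{n\log n}$. A random choice does this with positive probability,
by \eqref{eq:hoeffding}, \eqref{eq:net} and a union bound over the $n^n$ maps
$\varphi$. Define
\[
\Phi(f_1,f_2,f_3)=\sum_{g,\lambda,\mu\in V}
\eps(g,\lambda)f_1(\lambda)f_2(g,\mu)f_3(g,\lambda+\mu).
\]
Then $\|\Phi\|_\sym=n^3$ by Lemma~\ref{lem:sym}.

Let $X,Y,Z$ take values in the Hermitian contractions of $M_d$. For
$t=(g,\tau)\in V\times V$, put
\[
A_t=\Exp_\lambda\,\eps(g,\lambda)\chi_\tau(\lambda)X(\lambda),\quad
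B_t=\Exp_\mu\,\chi_\tau(\mu)Y(g,\mu),\quad
C_t=\Exp_\nu\,\chi_\tau(\nu)Z(g,\nu).
\]
As in~\eqref{eq:H}, we have $\widetilde\Phi_d(X,Y,Z)=n^2H$, where
$H=\sum_tA_t\otimes B_t\otimes C_t$. Let $\xi,\eta,\zeta$ be unit vectors. The
choice of $\eps$ gives $\sum_g\max_\tau\|A_{(g,\tau)}\xi\|^2\lesssim\log n$.
Parseval's identity and the Cauchy--Schwarz inequality then give
\[
\sum_t\|A_t\xi\|\|B_t\eta\|\|C_t\zeta\|
\le\sum_g\max_\tau\|A_{(g,\tau)}\xi\|\le\Lambda,
\]
where $\Lambda$ is an absolute constant times $\sqrt{n\log n}$. Expanding $H^L$
and summing over one letter at a time shows that its entries have modulus at
most $\Lambda^L$. By Lemma~\ref{lem:power}, $\|\Phi\|_\jcb\le n^2\Lambda$.
\end{proof}

It remains open whether a ratio of $n^{1/2-o(1)}$ is possible when all three
dimensions equal $n$.

\end{document}
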